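\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.4in]{geometry}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\sh}{\mathbf{a}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\COV}{\mathrm{COV}}
\newcommand{\leaf}{\mathrm{leaf}}
\newcommand{\node}{\mathrm{node}}
\newcommand{\cl}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Sheaves over a predicative topos: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of van den Berg's theorem that a site in a (strong) predicative topos is equivalent to a Grothendieck (strong) collection site, and that its sheaves again form a (strong) predicative topos. The Axiom of Multiple Choice supplies large enough sets of covering families and of truth values, after which familiar arguments from topos theory apply.
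\end{abstract}

\maketitle

\section{Introduction}

Elementary sheaf theory owes much of its simplicity to the subobject classifier. With it one generates a topology by taking an intersection, embeds a separated presheaf in a sheaf, and finds initial algebras inside power objects. A predicative mathematician has no subobject classifier, and it is not obvious what should take its place.

Building on work of Moerdijk and Palmgren \cite{MP00,MP02}, van den Berg \cite{B12} proposed to use W-types together with a weak choice principle, the Axiom of Multiple Choice (AMC, also known as WISC). He calls a locally cartesian closed pretopos with these two features a \emph{predicative topos}, and a \emph{strong} one if it satisfies a strong form of AMC. His paper culminates in two theorems about sheaves \cite[Section 7]{B12}, which we state as one.

\begin{maintheorem}
Let $(\C,\Cov)$ be a site in a (strong) predicative topos $\E$.
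\begin{enumerate}
\item There is a Grothendieck (strong) collection site $(\C,\COV)$ with the same sheaves.
\item The category of these sheaves is a (strong) predicative topos.
\end{enumerate}
\end{maintheorem}

The known proof is spread over several papers. For (1), following \cite{B05}, one first passes to a collection site and then builds trees of covering families. Four separate inductions on these trees establish stability, local character, the collection property and the sheaf condition; the first three each involve a choice argument. For (2), sheafification and the preservation of strong AMC are taken from \cite{MP02}, the preservation of AMC from \cite{BM14}, and W-types from \cite{BM12}. This last step is delicate, since W-types in sheaves differ from those in presheaves \cite{BM08}. They are obtained as a quotient of the hereditarily composable and natural trees by a recursively defined relation, and one has to verify that this quotient is a presheaf, is separated, is a sheaf, is an algebra and is initial. General methods for forming such quotients with the help of AMC have since been developed by Swan \cite{Swan} and, in toposes with universes, by Fiore, Pitts and Steenkamp \cite{FPS}.

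We will prove both parts, in both versions, without using any of these results. The simplifications are the following.
\begin{itemize}
\item[(a)] We define density first, and let the new covering families be \emph{all} dense families whose index sets come from a fixed supply. A single choice argument shows that there are enough of them, and stability and local character follow at once. The passage to a collection site comes last, so the collection property needs no induction.
\item[(b)] We observe that AMC yields \emph{sets} of truth values closed under any prescribed family of conjunctions. From these we obtain relatively injective sheaves. Both the associated sheaf and the W-type are then subobjects of such a sheaf, and no trees have to be restricted, compared or glued.
\item[(c)] Both forms of AMC pass to sheaves by the same proposition. The strong form costs one further short induction.
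\end{itemize}

Several ingredients are borrowed. Lemma \ref{induct} is the first half of the Set Compactness Theorem of \cite{AR}, proved from AMC as in \cite{BM14}. Proposition \ref{bounded} is a version for sites of the set-presentation of inductively generated formal spaces \cite{Aczel}, and the family of leaves we use for it is an unlabelled form of the one in \cite{B05,B12}. Restricted power sets were used by Palmgren \cite{Palmgren}, who obtains them from universes. Constructing the associated sheaf inside a power of the sheaf of closed sieves is Lawvere's method (see \cite[A4.4]{Elephant}). Finding an initial algebra inside an algebra with monic structure map is Dedekind's; see \cite{Blass,MP00} for toposes and \cite{AMM} for a general account.

Section 2 fixes the definitions and Section 3 puts AMC in a convenient form. Part (1) of the Main Theorem is proved in Section 4. Part (2) takes up Sections 5 and 6, and Section 7 lists two questions.

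\section{Categorical preliminaries}

In this section we recall the notions occurring in the Main Theorem, along with the two standard facts that we take from the literature.

A \emph{$\Pi W$-pretopos} is a locally cartesian closed pretopos in which, for each $f\colon B\to A$, the functor $P_fX=\sum_{a\in A}X^{B_a}$ has an initial algebra, the \emph{W-type} of $f$. We reason in the internal logic of such a category $\E$. Thus objects are called sets, covers (regular epimorphisms) are called surjections, and a map $B\to A$ is viewed as the family of its fibres $(B_a)_{a\in A}$. Quotients and unique choice are available, but power sets are not. An internal statement about all subsets, surjections or presheaves is a scheme, whose instances may contain parameters.

\begin{definition}
A commutative square
\[
\xymatrix{D\ar[r]^q\ar[d]_g & B\ar[d]^f\\ \Gamma\ar[r]_p & A}
\]
is \emph{covering} if $p$ and $D\to\Gamma\times_AB$ are covers. It is a \emph{collection square} if, internally, for each $c\in\Gamma$ and surjection $e\colon E\to D_c$ there are $c'$ with $pc'=pc$ and $k\colon D_{c'}\to E$ such that $ek$ is a map over $B$. If $ek$ can moreover be taken surjective, it is a \emph{strong} collection square. \emph{(Strong) AMC} says that each map $f$ occurs in this way in a covering (strong) collection square. A \emph{(strong) predicative topos} is a $\Pi W$-pretopos in which this axiom holds.
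\end{definition}

Let $\C$ be an internal category. We identify a presheaf $X$ on $\C$ with its set of elements, and $x\in X(C)$ with the corresponding map $\y C\to X$ from the representable presheaf. So for a subpresheaf $S\subseteq X$ we have the sieve $x^{-1}S=\{\gamma : x\cdot\gamma\in S\}$. The sieve generated by a family $U$ of arrows into $C$ is written $\gen U$. The two standard facts are these.
\begin{itemize}
\item In a $\Pi W$-pretopos every dependent polynomial functor
\[ (X_z)_{z\in Z}\mapsto\Big(\sum_{k\in K_z}\prod_{d\in D_k}X_{s(d)}\Big)_{z\in Z} \]
has an initial algebra, a \emph{dependent W-type} \cite{GH}. Like any initial algebra, it has an invertible structure map and no proper subalgebras.
\item Internal presheaves form a locally cartesian closed pretopos, with finite limits, sums, images and quotients computed pointwise (see \cite{MP00}).
\end{itemize}

\begin{definition}
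A \emph{site} $(\C,\Cov)$ assigns to each object $C$ a set $\Cov(C)$, and to each $U\in\Cov(C)$ a \emph{covering family} $(\alpha_i\colon C_i\to C)_{i\in I_U}$, subject to:
\begin{itemize}
\item[(C)] for $U\in\Cov(C)$ and $\gamma\colon C'\to C$, some covering family of $C'$ is contained in $\gamma^{-1}\gen U$.
\end{itemize}
A \emph{Grothendieck site} also satisfies:
\begin{itemize}
\item[(M)] each $\id_C$ occurs in a covering family;
\item[(L)] if $(\alpha_i)_i$ covers $C$ and each $(\beta_{ij})_j$ covers $C_i$, then the sieve generated by the $\alpha_i\beta_{ij}$ contains a covering family of $C$.
\end{itemize}
A \emph{(strong) collection site} is one for which the square with $\sum_UI_U\to\Cov$ on the left and $\mathrm{cod}\colon\C_1\to\C_0$ on the right is a (strong) collection square. A presheaf $X$ is a \emph{sheaf} if, for each $U\in\Cov(C)$, every map $\gen U\to X$ (that is, every compatible family) extends uniquely to $\y C$.
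\end{definition}

\section{The Axiom of Multiple Choice}

We now restate AMC in the form in which we will both use and verify it. Compare the formulation due to Dorais in \cite{Roberts}.

\begin{definition}\label{base}
A family $(D_c)_{c\in\Gamma}$ is a \emph{base} for $(B_a)_{a\in A}$ if for each cover $e\colon E\to X$ the following holds internally: for all $a\in A$ and $u\colon B_a\to X$ there are $c\in\Gamma$, a surjection $q\colon D_c\to B_a$ and a map $h\colon D_c\to E$ with $eh=uq$.
\end{definition}

A base gives the following choice principle, for any formula $\varphi$ with parameters $z$:
\begin{quote}
$(*)$ If $\forall b\in B_a\,\exists y\,\varphi(b,y)$, then there are $c$, a surjection $q\colon D_c\to B_a$ and a family $(y_d)_{d\in D_c}$ with $\varphi(qd,y_d)$ for all $d$.
\end{quote}
To see this, let $E=\{(z,a,b,y):\varphi\}$, let $e$ be the projection forgetting $y$, with its image as codomain, and put $u(b)=(z,a,b)$.

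The square in the next proof is the one used in \cite[Section 4]{B12}.

\begin{lemma}\label{bases}
A locally cartesian closed pretopos satisfies AMC iff every family has a base. It satisfies strong AMC iff every family has a base which is also a base for itself.
\end{lemma}

\begin{proof}
Take a covering collection square for $(B_a)$. Given $e$ and $u\colon B_a\to X$, pick $c$ over $a$ and apply the collection property to the pullback of $e$ along $D_c\to B_a\to X$. This shows that $(D_c)$ is a base for $(B_a)$. If the square is strong, pulling back along a map $D_c\to X$ shows in the same way that $(D_c)$ is a base for itself.

Conversely, let $(D_c)$ be a base. In the lower left corner put the set of triples $(a,c,q)$ with $q\colon D_c\to B_a$ surjective, and give such a triple the fibre $D_c$. This square is covering, since by $(*)$ every $a$ occurs in a triple. Let $(a,c,q)$ and a surjection $e\colon E\to D_c$ be given. By $(*)$ for $B_a$ there is a map $k\colon D_{c'}\to E$ with $qek$ surjective, and $(a,c',qek)$ is the triple we need. If $(D_c)$ is a base for itself, use $(*)$ for $D_c$ instead, so that already $ek$ is surjective.
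\end{proof}

From now on $\E$ is a predicative topos. A \emph{family of rules} on a set $X$ gives for each index $r$ a conclusion $x_r\in X$ and premises $(x_{r,i})_{i\in I_r}$ in $X$. A subset is closed under the rules if it contains $x_r$ whenever it contains all the $x_{r,i}$.

\begin{lemma}\label{induct}
For any family of rules there is a least subset closed under them.
\end{lemma}

\begin{proof}
Let $(D_c)$ be a base for $(I_r)$. Form the dependent W-type $(T_x)_{x\in X}$ in which an element of $T_{x_r}$ is built from $r$, a surjection $q\colon D_c\to I_r$ and elements $t_d\in T_{x_{r,qd}}$ for $d\in D_c$. The set of $x$ with $T_x$ inhabited is closed under the rules by $(*)$. By induction on $T$ it lies in every subset closed under the rules, since the maps $q$ are surjective.
\end{proof}

Parameters cause no difficulty here. Rules depending on $z\in Z$ are rules on $Z\times X$, and a family of closed subsets may be replaced by its intersection.

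We will need one more construction. Given a family $D=(D_c)$, let $T$ be the W-type with a constant $\leaf$ and a constructor $\node_c$ of arity $D_c$ for each $c$. A dependent W-type over $T$ provides sets $L_t$ with
\[ L_{\leaf}\cong 1,\qquad L_{\node_c(t)}\cong\sum_{d\in D_c}L_{t(d)}. \]
Write $D^*=(L_t)_{t\in T}$. A \emph{$D^*$-family} in $Y$ is a pair consisting of $t\in T$ and a map $L_t\to Y$. These form a set, and the two isomorphisms say:
\begin{itemize}
\item every one-element family is a $D^*$-family;
\item if $y_d$ is a $D^*$-family for each $d\in D_c$, then so is the concatenation of the $y_d$.
\end{itemize}

\section{Grothendieck collection sites}

In this section we prove the first part of the Main Theorem. Fix a site $(\C,\Cov)$ and a base $D$ for the index sets $(I_U)$ of its covering families.

Call a subset $K$ of a presheaf \emph{closed} if it contains $x$ whenever it contains $x\cdot\alpha_i$ for all members $\alpha_i$ of some covering family. Write $K^\circ=\{x:\forall\gamma\ x\cdot\gamma\in K\}$ for the largest subpresheaf contained in $K$.

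\begin{lemma}\label{closed}
If $K$ is closed, then so are $K^\circ$ and the inverse image of $K$ under any map of presheaves.
\end{lemma}

\begin{proof}
The claim about inverse images is immediate. Suppose $x\cdot\alpha_i\in K^\circ$ for all $i$, and let $\gamma$ be given. By (C) there is a covering family $(\beta_j)$ such that each $\gamma\beta_j$ factors through some $\alpha_i$. Then all $x\cdot\gamma\beta_j$ lie in $K$, and hence so does $x\cdot\gamma$.
\end{proof}

By Lemma \ref{induct}, a subpresheaf $S\subseteq X$ is contained in a least closed subset $\cl S$. By Lemma \ref{closed} we have $\cl S\subseteq(\cl S)^\circ$, so $\cl S$ is a subpresheaf. By the same lemma, a map of presheaves sending $S$ into $R$ sends $\cl S$ into $\cl R$. We call $S$ \emph{dense} if $\cl S=X$. For a sieve on $C$ this just means $\id_C\in\cl S$. A family $V$ of arrows into $C$ is \emph{dense} if $\gen V$ is; covering families are examples.

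\begin{proposition}\label{bounded}
Let $S\subseteq X$ be a subpresheaf and $x\in X(C)$. Then $x\in\cl S$ iff the sieve $x^{-1}S$ contains a dense $D^*$-family.
\end{proposition}

\begin{proof}
If $x\colon\y C\to X$ sends a dense sieve into $S$, it sends $\id_C$ into $\cl S$.

For the converse, let $K$ be the set of all $x$ such that $x^{-1}S$ contains a dense $D^*$-family. The family $(\id)$ shows that $S\subseteq K$, so it suffices to prove that $K$ is closed. Suppose $(\alpha_i)_{i\in I_U}$ covers $C$ and all $x\cdot\alpha_i$ lie in $K$. By $(*)$ there are a surjection $q\colon D_c\to I_U$ and dense $D^*$-families $(\beta_{d\ell})_\ell$ with $x\cdot\alpha_{qd}\beta_{d\ell}\in S$. The concatenation $V=(\alpha_{qd}\beta_{d\ell})_{d,\ell}$ is a $D^*$-family in $x^{-1}S$. By the first paragraph each $\alpha_{qd}$ lies in $\cl{\gen V}$. As $q$ is surjective, so does $\id_C$, and $V$ is dense.
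\end{proof}

\begin{corollary}\label{universal}
For subpresheaves $S,R\subseteq X$ and a map $u\colon Y\to X$ we have $u^{-1}\cl S=\cl{u^{-1}S}$ and $\cl S\cap\cl R=\cl{S\cap R}$.
\end{corollary}

\begin{proof}
The first equation holds because $(uy)^{-1}S=y^{-1}(u^{-1}S)$. Applied to the inclusion of $R$ it gives $\cl S\cap R\subseteq\cl{S\cap R}$. Using this twice, $\cl S\cap\cl R\subseteq\cl{\cl S\cap R}\subseteq\cl{S\cap R}$. The reverse inclusion is clear.
\end{proof}

We write $\Delta_X\subseteq X\times X$ for the diagonal. It is closed when $X$ is a sheaf.

\begin{lemma}\label{extend}
A presheaf $X$ is a sheaf iff every map to $X$ from a dense subpresheaf $S\subseteq Y$ extends uniquely to $Y$.
\end{lemma}

\begin{proof}
The condition is sufficient because each $\gen U$ is dense. Let $X$ be a sheaf. Two extensions have a closed equaliser containing $S$, so they coincide. For existence, let $G\subseteq Y\times X$ be the graph of the given map. If $(y,x)$ and $(y,x')$ lie in $\cl G$, then by Corollary \ref{universal} the triple $(y,x,x')$ lies in the closure of the set of triples for which both pairs lie in $G$. Hence $(x,x')\in\cl{\Delta_X}=\Delta_X$. So $\cl G$ is the graph of a natural partial map. Its domain is closed: values at the $y\cdot\alpha_i$ form a compatible family, whose amalgamation $x$ satisfies $(y,x)\in\cl G$. As the domain contains $S$, it is all of $Y$.
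\end{proof}

\begin{theorem}\label{sites}
If $\E$ is a (strong) predicative topos, there is a Grothendieck (strong) collection site $(\C,\COV)$ with the same sheaves as $(\C,\Cov)$.
\end{theorem}

\begin{proof}
Apply (strong) AMC to the family of index sets of the dense $D^*$-families, and let $\COV$ be the lower left corner of the resulting square. Each element of $\COV$ determines a dense $D^*$-family reindexed along a surjection, and each dense $D^*$-family arises in this way. The (strong) collection property is inherited from the square, since a map over the index set of a family of arrows is also a map over $\C_1$. Reindexing does not change which arrows occur in a family, so Proposition \ref{bounded} remains true with members of $\COV$ in place of dense $D^*$-families.

Axiom (M) holds because $(\id_C)$ is a dense $D^*$-family. For (C), any $\gamma$ into $C$ lies in $\cl{\gen V}$ for $V\in\COV(C)$, so $\gamma^{-1}\gen V$ contains a member of $\COV$. For (L), the closure of the sieve generated by the $\alpha_i\beta_{ij}$ contains each $\alpha_i$, and therefore $\id_C$; so that sieve contains a member of $\COV$.

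By Lemma \ref{extend}, a sheaf for $\Cov$ is a sheaf for $\COV$. Conversely, each $U\in\Cov(C)$ can be reindexed along a surjection $D_c\to I_U$, which makes it a dense $D^*$-family. So $\gen U=\gen V$ for some $V\in\COV(C)$, and a sheaf for $\COV$ is a sheaf for $\Cov$.
\end{proof}

\section{Sheafification and W-types}

Our next aim is to show that the sheaves form a $\Pi W$-pretopos. Finite limits of sheaves are clearly sheaves, and the subsheaves of a sheaf are its closed subpresheaves. Hence a map of sheaves is a cover iff its image as a map of presheaves is dense; we will say that it \emph{has dense image}.

If $X\to B$ and $f\colon B\to A$ are maps of sheaves, then $\Pi_fX$ is a sheaf by Lemma \ref{extend}. Indeed, given $S\to\Pi_fX$ with $S\subseteq Y$ dense, first extend $S\to A$ to $Y$, and then extend the transpose $S\times_AB\to X$ to $Y\times_AB$, in which its domain is dense. Both extensions are unique, and the second lies over $B$ by uniqueness. So the sheaves are locally cartesian closed. In the same way $X^Z$ is a sheaf for any sheaf $X$ and presheaf $Z$.

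Here is our substitute for the subobject classifier.

\begin{lemma}\label{truth}
Let $Z'\subseteq Z$ be a subset and $(I_a)$ a family. There is a set $\Omega$, with a subset of \emph{true} elements, in which $\omega=\omega'$ holds as soon as $\omega$ is true iff $\omega'$ is true, and which has the following properties. Call a statement \emph{small} if it is equivalent to the truth of some $\omega\in\Omega$.
\begin{enumerate}
\item For each $z\in Z$, the statement $z\in Z'$ is small.
\item If $\varphi(i)$ is small for all $i\in I_a$, then so is $\forall i\in I_a\,\varphi(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a base for $(I_a)$. Call an $H^*$-family in $Z$ true if all its members lie in $Z'$. Let $\Omega$ be the set of these families, modulo the relation that one is true iff the other is. One-element families give (1). For (2), use $(*)$ to find a surjection $q\colon H_c\to I_a$ and $H^*$-families $y_d$ such that $y_d$ is true iff $\varphi(qd)$. Their concatenation is true iff $\varphi(i)$ holds for all $i$.
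\end{proof}

A subset of $Y$ is \emph{small} if membership in it is small for each $y\in Y$. By unique choice the small subsets correspond to the maps $Y\to\Omega$, so they form a set.

\begin{proposition}\label{inj}
For each presheaf $X$ there are a sheaf $Q$ and a map $\sigma\colon X\to Q$ with kernel pair $\cl{\Delta_X}$, such that $Q$ has the following property: if $S\subseteq Y$ is a pullback of $\cl{\Delta_X}\subseteq X\times X$, then every map $S\to Q$ extends to $Y$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{truth} to $\cl{\Delta_X}\subseteq X\times X$ and to the family of all sieves of the forms $\gamma^{-1}\gen U$, for $U\in\Cov$, and $(x,x')^{-1}\cl{\Delta_X}$. Let $\Theta(C)$ be the set of small closed sieves on $C$, with restriction given by inverse image. Maps $Y\to\Theta$ correspond, naturally in $Y$, to small closed subpresheaves $N\subseteq Y$, via $y\mapsto y^{-1}N$.

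Suppose that $S\subseteq Y$ is such that each $y^{-1}S$ belongs to our family of sieves. We claim that every map $S\to\Theta$ extends to $Y$. Let $N$ be the corresponding closed subpresheaf of $S$. The set $K=\{y\in Y: y\in S\Rightarrow y\in N\}$ is closed, so $K^\circ$ is a closed subpresheaf of $Y$, and $K^\circ\cap S=N$. It is small, because $y\in K^\circ$ means $\forall\gamma\in y^{-1}S\ (y\cdot\gamma\in N)$. This proves the claim.

In particular, maps $\gen U\to\Theta$ extend to $\y C$. They do so uniquely, as a closed sieve $R$ equals $\cl{R\cap\gen U}$ by Corollary \ref{universal}. So $\Theta$ is a sheaf, and so is $Q=\Theta^X$. The extension property of $Q$ follows from the claim, applied to $S\times X\subseteq Y\times X$.

Let $\sigma$ be the transpose of the map $X\times X\to\Theta$ corresponding to $\cl{\Delta_X}$. Its kernel pair is closed, hence contains $\cl{\Delta_X}$. Conversely, if $\sigma x=\sigma x'$, evaluation at $x'$ shows that $(x,x')$ lies in $\cl{\Delta_X}$, because $(x',x')$ does.
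\end{proof}

\begin{proposition}\label{pretopos}
The inclusion of sheaves in presheaves has a left adjoint $\sh$ which preserves finite limits and whose unit $\eta$ has dense image. The sheaves form a pretopos.
\end{proposition}

\begin{proof}
Suppose $w\colon X\to Y$ has dense image and kernel pair contained in $\cl{\Delta_X}$. Any map from $X$ to a sheaf has a closed kernel pair, so it factors through the image of $w$. By Lemma \ref{extend} it then factors uniquely through $w$. Thus if $Y$ is a sheaf, it is the reflection of $X$. This applies to the closure $\sh X\subseteq Q$ of the image of $\sigma$, which gives the left adjoint.

It also applies to $w\colon X\times_ZY\to\sh X\times_{\sh Z}\sh Y$, as we check with Corollary \ref{universal}. The pairs of the form $(\eta x,\eta y)$ are dense in the codomain. For such a pair the images of $x$ and $y$ in $Z$ are related by $\cl{\Delta_Z}$, so $(x,y)$ lies in the closure of $X\times_ZY$ in $X\times Y$. Hence $w$ has dense image. Its kernel pair is the restriction of $\cl{\Delta_X}\times\cl{\Delta_Y}=\cl{\Delta_{X\times Y}}$, which is the closure of the diagonal. So $\sh$ preserves pullbacks, and it clearly preserves $1$.

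Finite sums and quotients of equivalence relations are obtained by applying $\sh$ to those in presheaves. They remain disjoint and effective because $\sh$ preserves finite limits, and they are stable because the sheaves are locally cartesian closed.
\end{proof}

For a map of presheaves $f\colon B\to A$ and $a\in A(C)$, the \emph{fibre} $B_a$ is the presheaf $\y C\times_AB$. An element of $P_fX$ is a pair $(a,h)$ with $h\colon B_a\to X$ a map of presheaves. Its restriction along $\gamma$ consists of $a\cdot\gamma$ and the composite $B_{a\cdot\gamma}\to B_a\to X$.

\begin{proposition}\label{W}
The category of sheaves has W-types.
\end{proposition}

\begin{proof}
Let $f\colon B\to A$ be a map of sheaves. Its polynomial functor $P=P_f$ is computed as in presheaves. Algebras and subalgebras below are taken in sheaves, and all structure maps are written $s$.

\emph{Every algebra $X$ has a least subalgebra.} By Lemma \ref{induct} there is a least closed subset $K\subseteq X$ which contains $s(a,h)$ whenever it contains all values of $h$. The set $K^\circ$ has the same two properties, by Lemma \ref{closed} and the description of restriction in $PX$. So $K=K^\circ$ is a subsheaf, and it is the least subalgebra.

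\emph{Some algebra has a monic structure map.} Take $\sigma\colon A\to Q$ from Proposition \ref{inj}; it is monic because $\Delta_A$ is closed. Let $\Lambda\cong 1+B\times\Lambda$ be the presheaf of finite lists in $B$, and put $M=Q^\Lambda$. Then $M$ is a sheaf with the same extension property as $Q$, and $M\cong Q\times M^B$. The inclusion $PM\times_AB\subseteq PM\times B$ is a pullback of $\Delta_A$, so the evaluation map $PM\times_AB\to M$ extends to $PM\times B$. Let $\varepsilon\colon PM\to M^B$ be the transpose of an extension. The map
\[ s\colon PM\to Q\times M^B\cong M,\qquad (a,h)\mapsto(\sigma a,\varepsilon(a,h)) \]
is monic, since $\sigma a$ determines $a$, and $h$ is the restriction of $\varepsilon(a,h)$ to $B_a$.

\emph{The least subalgebra $W$ of $M$ is initial.} Let $X$ be an algebra. Two homomorphisms $W\to X$ agree, because their equaliser is a subalgebra. Let $G$ be the least subalgebra of $W\times X$, with projection $\pi\colon G\to W$. The image of $s\colon PG\to G$ is a subalgebra, so this map is a cover. Now reason in the internal logic of sheaves, and let $W'$ consist of the $w\in W$ with at most one element of $G$ above them. Suppose $h\colon B_a\to W'$, and let $s(a_1,k_1)$ and $s(a_2,k_2)$ be elements of $G$ above $s(a,h)$. As $s$ is monic on $PW$, we get $a_1=a_2=a$ and $\pi k_1=\pi k_2=h$, whence $k_1=k_2$. So $W'$ is a subalgebra and $\pi$ is monic. This makes $G$ a subalgebra of $W$, so $\pi$ is invertible, and we have a homomorphism $W\cong G\to X$.
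\end{proof}

\section{The Axiom of Multiple Choice in sheaves}

To finish the proof we have to produce bases in the category of sheaves. They will come from families of sets with the following property.

\begin{definition}
A family of sets $J=(J_k)$ is a \emph{local base} for a family of presheaves $(H_p)$ if for each map of presheaves $e\colon E\to X$ with dense image, the following holds internally. Every map $u\colon H_p\to X$ has a \emph{solution} indexed by some $J_k$: a family $(y_i,z_i)_{i\in J_k}$ of elements of $H_p\times_XE$ such that the $y_i$ generate a dense subpresheaf of $H_p$.
\end{definition}

\begin{lemma}\label{local}
Every family of presheaves has a local base.
\end{lemma}

\begin{proof}
Let $(D'_c)$ be a base for the sets of elements of the $H_p$. We claim that the sets $\sum_{d\in D'_c}I_{V(d)}$, for all $c$ and all $V\colon D'_c\to\COV$, will do. Let $e$ and $u$ be given. For each $y\in H_p$, Proposition \ref{bounded} gives a family $(\beta_j)$ in $\COV$ such that all $uy\cdot\beta_j$ lie in the image of $e$. As $\COV$ is a collection site, we may take it to come with a family $(z_j)$ such that $ez_j=uy\cdot\beta_j$. By $(*)$ we obtain a surjection $d\mapsto y_d$ from some $D'_c$ onto $H_p$, together with such families $(\beta_{dj})$ and $(z_{dj})$ for each $y_d$. Then $(y_d\cdot\beta_{dj},z_{dj})_{d,j}$ is a solution.
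\end{proof}

Given $J$, consider all triples $n=(C,k,(\beta_i\colon C_i\to C)_{i\in J_k})$. For each of them the $\beta_i$ define a map of presheaves $F_n=\sum_{i\in J_k}\y C_i\to\y C$. Let $g_J\colon F\to Y$ be the sum of all these maps.

\begin{proposition}\label{transfer}
If $J$ is a local base for the fibres of a map of presheaves $f\colon B\to A$, then $\sh g_J$ is a base for $\sh f$ in the category of sheaves.
\end{proposition}

\begin{proof}
Let $e\colon E\to X$ be a cover of sheaves. Unwinding Definition \ref{base}, we are given a sheaf $Z$ over $\sh A$ and a map $u\colon Z\times_{\sh A}\sh B\to X$. We must find a cover $Z'\to Z$, a map $Z'\to\sh Y$, and maps
\[ Z'\times_{\sh A}\sh B\xleftarrow{\ q\ }Z'\times_{\sh Y}\sh F\xrightarrow{\ h\ }E, \]
where $q$ is a cover over $Z'$ and $eh$ is $q$ followed by the restriction of $u$.

Put $Z_0=Z\times_{\sh A}A$; the map $Z_0\to Z$ has dense image. An element $z\in Z_0(C)$ lying over $a\in A(C)$ gives a map $u_z\colon B_a\to X$. A solution for $u_z$ indexed by $J_k$ gives a triple $n$, by projecting from $B_a$ to $\y C$. It also gives a map $F_n\to B_a$ over $\y C$ with dense image and a map $F_n\to E$, whose composites with $u_z$ and $e$ agree.

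Let $Z_1$ be the sum of the $\y C$ over all pairs consisting of an element $z$ and such a solution. Map the summand $\y C$ to $Z_0$ by $z$, and to $Y$ as the summand with index $n$. Then $Z_1\to Z_0$ is surjective, because $J$ is a local base. Moreover $Z_1\times_YF$ is the sum of the $F_n$ and $Z_1\times_AB$ is the sum of the $B_a$. Summing the maps above, we obtain
\[ Z_1\times_AB\longleftarrow Z_1\times_YF\longrightarrow E, \]
where the left map lies over $Z_1$ and has dense image, and the two composites to $X$ agree. Now apply $\sh$, which preserves pullbacks and turns maps with dense image into covers, and take $Z'=\sh Z_1$.
\end{proof}

For the strong axiom we need to deal with sums of presheaves.

\begin{lemma}\label{sums}
Let $J$ be a local base for $(H_p)_{p\in I}$ and a base for itself, and write $J^*=(L_t)$. Then $J^*$ is a local base for the family of all sums $\sum_{\ell\in L_t}H_{p(\ell)}$, where $p\colon L_t\to I$.
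\end{lemma}

\begin{proof}
Fix $e\colon E\to X$. We show by induction on $t$ that every map from such a sum to $X$ has a solution which is a $J^*$-family. For $t=\leaf$ there is a solution indexed by some $J_k$, and this is a concatenation of one-element families. For $t=\node_k(t')$ the sum splits into blocks indexed by $J_k$, each of which has a solution by the induction hypothesis. As $J$ is a base for itself, $(*)$ gives a surjection $q\colon J_{k'}\to J_k$ and, for each $d\in J_{k'}$, a solution for the block $qd$. Concatenate these.
\end{proof}

\begin{theorem}\label{sheaves}
If $\E$ is a (strong) predicative topos, then so is the category of sheaves on $(\C,\Cov)$.
\end{theorem}

\begin{proof}
By Section 5 the sheaves form a $\Pi W$-pretopos. Every map of sheaves $f\colon B\to A$ has a base, by Lemma \ref{local} and Proposition \ref{transfer}. So AMC holds by Lemma \ref{bases}.

Now let $\E$ be strong. Take for $(H_p)$ the fibres of $f$ together with all pullbacks $\y C'\times_{\y C}\y C''$ of representables. Choose a local base for this family. By Lemma \ref{bases} it has a base $J$ which is a base for itself, and $J$ is still a local base, because solutions can be reindexed along surjections. Each fibre of $g=g_{J^*}$ has the form
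\[ \sum_{\ell\in L_t}\y C'\times_{\y C}\y C_\ell. \]
By Lemma \ref{sums}, $J^*$ is therefore a local base for the fibres of $g$, as well as for those of $f$. By Proposition \ref{transfer}, $\sh g$ is a base both for itself and for $f$. So strong AMC holds by Lemma \ref{bases}.
\end{proof}

Theorems \ref{sites} and \ref{sheaves} together are the Main Theorem.

\section{Conclusion and open questions}

Proposition \ref{bounded}, Lemma \ref{truth} and Lemma \ref{sums} all rest on the same step: make choices over a base, and concatenate the results. The rest of the argument is largely ordinary sheaf theory. We end with two questions that this suggests.

\begin{enumerate}
\item Once Proposition \ref{bounded} is available, Section 5 uses AMC only through Lemmas \ref{induct} and \ref{truth}. Do these three statements, taken together, imply AMC in a $\Pi W$-pretopos with enough further structure to compare them, or do they isolate a weaker setting for sheaf theory? All three have trivial analogues in a topos, where AMC may fail \cite{B12,Roberts}.
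\item Can sets of truth values as in Lemma \ref{truth} also shorten the proof that predicative toposes are closed under realizability?
\end{enumerate}

\end{document}
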